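\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newcommand{\stmt}[1]{\subsubsection{\textbf{\upshape #1}}}
\newcommand{\wh}{\widehat}
\newcommand{\LG}{{}^L\!G}
\newcommand{\LS}{{}^L\!S}
\newcommand{\Lj}{{}^L\!j}
\newcommand{\bFp}{\bar{\mathbb F}_p}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\uG}{\underline G}
\newcommand{\uS}{\underline S}
\newcommand{\uT}{\underline T}
\newcommand{\uchi}{\underline\chi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Mod $p$ Langlands--Shelstad factorization]{A short proof of the mod $p$ Langlands--Shelstad factorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that a semisimple mod $p$ Langlands parameter of a quasi-split tame $p$-adic group factors through the $L$-group of a maximally unramified maximal torus. We give a short proof. The underlying simultaneous diagonalization theorem is obtained by taking one limit along an explicit cocharacter, with no induction and no structure theory of fixed-point subgroups. We also rederive the Deligne--Lusztig correspondence for tame inertial types.
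\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note, we simplify the proof of the main theorem of \cite{Lin23}, together with that of the diagonalization theorem on which it rests.

Let $F$ be a finite extension of $\mathbb Q_p$, with residue field $\kappa_F$ and absolute Galois group $\Gal_F$. Fix a quasi-split connected reductive $F$-group $G$, split by a finite tame Galois extension $L/F$, and put $\LG=\wh G\rtimes\Gal(L/F)$.

\subsection{Semisimple mod $p$ parameters}
An $L$-parameter $\bar\rho:\Gal_F\to\LG(\bFp)$ is \emph{semisimple} if its image is completely reducible (Definition \ref{def:cr}). It is \emph{elliptic} if no conjugate of it lands in $\wh P\rtimes\Gal(L/F)$ for a Galois-stable proper parabolic $\wh P\subset\wh G$. The main theorem is \cite[Theorem 1]{Lin23}.

\begin{thm}[Theorem \ref{thm:LS}]\label{thm:1}
Every semisimple $L$-parameter $\bar\rho$ can be written as
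\[
\Gal_F\xrightarrow{\ \bar\rho_S\ }\LS(\bFp)\xrightarrow{\ \Lj\ }\LG(\bFp),
\]
with $S\subset G$ a maximally unramified maximal $F$-torus and $\Lj$ its mod $p$ Langlands--Shelstad embedding. When $\bar\rho$ is elliptic, so is $S$.
\end{thm}

\subsection{Simultaneous diagonalization}
The difficulty is to find a maximal torus of $\wh G$ normalized by $\bar\rho$, since Frobenius need not map to a semisimple element. This is done by the following result, which is \cite[Theorem 3]{Lin23}.

\begin{thm}[Theorem \ref{thm:diag}]\label{thm:2}
Let $\sigma,\tau$ be automorphisms of a connected reductive group $H$ over an algebraically closed field, with $\sigma\tau\sigma^{-1}=\tau^q$ for an integer $q$. Suppose that $\tau$ is semisimple and that $\langle\sigma,\tau\rangle$ is completely reducible in $\Aut(H)$. Then $H$ has a $\tau$-stable Borel pair $(B,T)$ with $\sigma(T)=T$.
\end{thm}

\noindent\textbf{Earlier work.}
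For finite supersolvable groups of order prime to the characteristic, a stable maximal torus is provided by the theorem of Borel and Serre and its variants (\cite{BS53}, \cite[Theorem $3''$]{Se10}). Mod $p$ parameters of split groups were treated in \cite{Lin20}.

The only proof of Theorem \ref{thm:1} that we know is the one in \cite{Lin23}, which is also the source used in \cite[Proposition 5.3.3]{BGK26}. It develops a calculus of pointwise products of non-commuting cocharacters and deduces an extension theorem for parabolics of disconnected groups. It then reduces to the irreducible case. There it combines the extension theorem with the reductivity of $C=(H^\tau)^\circ$ to show that $C$ is a torus, and a separate argument shows that $Z_H(C)$ is a torus.

The literature on parameters in characteristic $\ell\ne p$ offers another set of tools for such questions: the closed orbit criterion for complete reducibility and the classification of closed twisted conjugacy classes. See \cite{DHKM} and \cite[Section 3.2]{Co24}.

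\medskip
\noindent\textbf{The argument.}
We use none of the results just listed. Besides textbook facts on Borel subgroups and root groups, our proof of Theorem \ref{thm:2} needs only Steinberg's two classical statements about a single automorphism (Fact \ref{fact:St}), both of which are also used in \cite{Lin23}.

Take a $\sigma$-stable Borel subgroup $D$ of $C$, and write $\sigma=un$, where $u\in D$ is unipotent and $n$ normalizes a maximal torus of $D$. The key observation is that \emph{the Borel subgroups of $H$ containing $D$ have a maximal torus in common}. We can therefore add up the positive coroots of all of them. The resulting cocharacter commutes with $n$ and $\tau$ and contracts $u$ to $1$. By complete reducibility, $(\sigma,\tau)$ is conjugate to $(n,\tau)$, which has the required form.

The use of $D$, and the idea of combining translates of a cocharacter, are due to Lin \cite{Lin20,Lin23}. Adjusting Frobenius so that it normalizes a Borel pair of a centralizer is a device also found in \cite{DHKM}. Lemma \ref{lem:limit} is a standard part of the theory in \cite{BMR05}, and we include its proof. Our contribution is the choice of cocharacter, which makes both the reductivity of $C$ and the reduction to the irreducible case unnecessary. The passage to Theorem \ref{thm:1} follows Lin's outline and uses the same results of Borel--Tits, Kottwitz and Langlands--Shelstad.

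\subsection{Tame inertial types}
Let $\uG$ be the reductive quotient of a superspecial parahoric of $G$. For completeness, we also prove \cite[Theorem 4]{Lin23}.

\begin{thm}[Theorem \ref{thm:DL}]\label{thm:3}
Geometric conjugacy classes of inertial Deligne--Lusztig data for $\uG$ are in natural bijection with $\wh G(\bFp)$-conjugacy classes of tame inertial types $I_F\to\LG(\bFp)$. The bijection is given by the local Langlands correspondence for tori followed by $\Lj$.
\end{thm}

The parametrization behind this statement is the known one (\cite[Section 5]{DL76}, \cite{Lin23}; compare \cite[Lemma 2.36]{Zhu25}), and we claim no new idea for it. Theorems \ref{thm:1} and \ref{thm:2} do not depend on it.

\subsection{Notation and conventions}
Smooth groups over an algebraically closed field are identified with their points, and centralizers are given their reduced structure. For a Borel pair $(B,T)$ of a connected reductive group $H$, write
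\[
\delta_B\in X_*(T)
\]
for the sum of the positive coroots. It pairs to $2$ with each simple root. Hence it pairs positively with each positive root, and $Z_H(\delta_B)=T$.

Write $W_F\supset I_F\supset P_F$ for the Weil, inertia and wild inertia groups. Fix an arithmetic Frobenius $\phi\in W_F$ and an element $\theta\in I_F$ which topologically generates $I_F/P_F$. Parameters are continuous for the discrete topology on $\bFp$, so they have finite image.

\section{Metacyclic subgroups of reductive groups}

In this section, $M$ is a smooth group over an algebraically closed field whose neutral component $H$ is reductive. We allow $M/H$ to be infinite, so that $M$ can be the automorphism group of a reductive group.

\subsection{Limits and complete reducibility}
For a cocharacter $\lambda$ of $H$, let $P_M(\lambda)$ be the group of those $x\in M$ for which
\[
c_\lambda(x):=\lim_{t\to0}\lambda(t)x\lambda(t)^{-1}
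\]
exists in the variety $Hx$. The map $c_\lambda$ is a homomorphism which retracts $P_M(\lambda)$ onto the centralizer $Z_M(\lambda)$. Its kernel $U(\lambda)$ is the unipotent radical of the parabolic subgroup $P_H(\lambda)=H\cap P_M(\lambda)$.

\stmt{Definition}\label{def:cr}
A subgroup $\Gamma\subset M$ is \emph{completely reducible} if, whenever $\Gamma\subset P_M(\lambda)$ and $P_H(\lambda)\neq H$, there is a cocharacter $\mu$ with $P_M(\mu)=P_M(\lambda)$ and $\Gamma\subset Z_M(\mu)$. This is called pseudo-complete reducibility in \cite{Lin23}.

\stmt{Lemma}\label{lem:limit}
\emph{If $\Gamma\subset P_M(\lambda)$ is completely reducible in $M$, there is $v\in H$ such that $c_\lambda(\gamma)=v\gamma v^{-1}$ for all $\gamma\in\Gamma$.}

\begin{proof}
If $P_H(\lambda)=H$, then $U(\lambda)=1$ and $c_\lambda$ is the identity. Otherwise take $\mu$ as in the definition. By conjugacy of maximal tori, there is $g\in P_H(\lambda)$ such that $\nu=g\mu g^{-1}$ commutes with $\lambda$. We have $P_M(\nu)=P_M(\lambda)$, and so $U(\nu)=U(\lambda)$. For $x\in Z_M(\nu)$, the limit $c_\lambda(x)$ again centralizes $\nu$, whence
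\[
x^{-1}c_\lambda(x)\in Z_M(\nu)\cap U(\nu)=1.
\]
Apply this to $x=g\gamma g^{-1}$, and take $v=c_\lambda(g)^{-1}g$.
\end{proof}

\subsection{The diagonalization theorem}

\stmt{Fact}\label{fact:St}
(Steinberg \cite[Theorems 7.2 and 7.5]{St68}) \emph{An automorphism of a connected linear algebraic group stabilizes a Borel subgroup. A semisimple automorphism stabilizes a Borel pair.}

\stmt{Theorem}\label{thm:diag}
\emph{Let $\sigma,\tau\in M$ generate a completely reducible subgroup and satisfy $\sigma\tau\sigma^{-1}=\tau^q$ for an integer $q$. Suppose that $\tau$ normalizes a Borel pair of $H$, as it does when it acts semisimply. Then $\tau$ normalizes a Borel pair of $H$ whose torus is normalized by $\sigma$.}

\begin{proof}
Put $C=Z_H(\tau)^\circ$. Then $\sigma C\sigma^{-1}=Z_H(\tau^q)^\circ\supset C$, with equality for dimension reasons. By Fact \ref{fact:St}, $\sigma$ normalizes a Borel subgroup $D$ of $C$.

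Let $(B,T)$ be a Borel pair of $H$ normalized by $\tau$. Since $\tau$ fixes $\delta_B$, the image of $\delta_B$ is a torus of $C$. After conjugating $(B,T)$ by an element of $C$, we may assume that it lies in a maximal torus $A$ of $D$. As $Z_H(\delta_B)=T$, we get $A\subset T$ and
\begin{equation}\label{eq:cent}
Z_H(A)=T.
\end{equation}
The maximal tori $A$ and $\sigma A\sigma^{-1}$ of the connected solvable group $D$ are conjugate under its unipotent radical $R_u(D)$. Thus
\[
\sigma=un,\qquad u\in R_u(D),\qquad nAn^{-1}=A.
\]
Both $n$ and $\tau$ normalize $D$ and, by \eqref{eq:cent}, $T$.

Let $\mathcal B$ be the set of Borel subgroups of $H$ containing $D$. It is nonempty, because $D$ is connected and solvable. Each $B'\in\mathcal B$ has a maximal torus containing $A$, and this torus must be $T$ by \eqref{eq:cent}. So $\mathcal B$ is finite, and we can define
\[
\lambda=\sum_{B'\in\mathcal B}\delta_{B'}\in X_*(T).
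\]
The elements $n$ and $\tau$ permute $\mathcal B$, so they centralize $\lambda$.

The unipotent element $u$ lies in $\bigcap_{B'\in\mathcal B}R_u(B')$. This intersection is the product of the root groups $U_\alpha$ with $\alpha$ positive for every $B'\in\mathcal B$ \cite[Proposition 14.4]{Bo91}. All such roots satisfy $\langle\alpha,\lambda\rangle>0$, so $u\in U(\lambda)$. Therefore $\sigma,\tau\in P_M(\lambda)$, and
\[
c_\lambda(\sigma)=n,\qquad c_\lambda(\tau)=\tau.
\]
Lemma \ref{lem:limit} gives $v\in H$ with $v\sigma v^{-1}=n$ and $v\tau v^{-1}=\tau$. The Borel pair $v^{-1}(B,T)v$ has the required properties.
\end{proof}

To obtain Theorem \ref{thm:2}, take for $M$ the automorphism group of the given reductive group. Its neutral component is the adjoint group, whose Borel pairs correspond equivariantly to those of the given group. Theorem \ref{thm:diag} also contains the version for disconnected groups in \cite[Corollary 2.3.7]{Lin23}.

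\section{Factorization of mod $p$ parameters}

From now on, $(B,T)$ is a Borel pair of $G$ defined over $F$, and $(\wh B,\wh T)$ is the Borel pair of the Galois-stable pinning of $\wh G$. Dual groups are taken over $\bFp$ unless stated otherwise, and we apply Section 2 with $M=\LG$. The Weyl groups of $T$ and $\wh T$ are identified through their actions on $X=X^*(T)=X_*(\wh T)$, and are denoted by $\Omega$.

\subsection{Tameness}

\stmt{Lemma}\label{lem:par}
\emph{Suppose that the image of an $L$-parameter $\bar\rho$ normalizes a parabolic $\wh P\subset\wh G$. After conjugating $\bar\rho$ and $\wh P$ by an element of $\wh G$, the group $\wh P$ is Galois-stable, $\bar\rho$ lands in $\wh P\rtimes\Gal(L/F)$, and this group has the form $P_{\LG}(\lambda)$.}

\begin{proof}
Conjugate so that $\wh P\supset\wh B$. If $\bar\rho(\gamma)=g\rtimes\gamma$, then $\wh P$ and $\gamma(\wh P)$ are conjugate parabolics containing $\wh B$. Hence they are equal, and $g\in N_{\wh G}(\wh P)=\wh P$. For $\lambda$, take the sum of the $\Gal(L/F)$-translates of any cocharacter of $\wh T$ defining $\wh P$.
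\end{proof}

\stmt{Fact}\label{fact:BT}
(Borel--Tits \cite[3.1 and 3.9]{BT71}) \emph{Let $R$ be a closed unipotent subgroup of a connected reductive group $H$ over an algebraically closed field. Then $R$ lies in the unipotent radical of a parabolic which is stable under all automorphisms of $H$ preserving $R$.}

\stmt{Lemma}\label{lem:tame}
\emph{A semisimple $L$-parameter $\bar\rho$ is trivial on $P_F$.}

\begin{proof}
Since $L/F$ is tame, $R=\bar\rho(P_F)$ is a finite $p$-subgroup of $\wh G$. It is thus unipotent, and it is normal in the image of $\bar\rho$. By Fact \ref{fact:BT} and Lemma \ref{lem:par}, this image lies in some $P_{\LG}(\lambda)$ with $R\subset U(\lambda)$. So $c_\lambda$ kills $R$. But $c_\lambda$ is injective on the image of $\bar\rho$, by Lemma \ref{lem:limit}.
\end{proof}

\subsection{Maximally unramified tori and their $L$-embeddings}\label{sec:tori}
We recall the objects in the statement of Theorem \ref{thm:1}. A maximal $F$-torus $S\subset G$ is \emph{maximally unramified} if $I_F$ preserves a system of positive roots of $S$ (see \cite[Fact 3.4.1]{Kal19} for equivalent conditions). It is \emph{elliptic} if $S/Z(G)$ is anisotropic.

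Write $S=gTg^{-1}$ with $g\in G(\bar F)$. The classes $w_\gamma\in\Omega$ of $g^{-1}\gamma(g)$ form a cocycle, and we say that $S$ has \emph{type} $w$. Conjugation by $g$ identifies $X^*(S)$ with $X$, and $\wh S$ with $\wh T$, where $\gamma\in\Gal_F$ now acts by $w_\gamma\circ\gamma$. In particular, $S$ is maximally unramified if $w$ is trivial on $I_F$.

\stmt{Fact}\label{fact:Kot}
(Kottwitz \cite[Corollary 2.2]{Kot82}) \emph{Since $G$ is quasi-split, every continuous cocycle $\Gal_F\to\Omega$ is the type of a maximal $F$-torus of $G$.}

\stmt{The Langlands--Shelstad embedding}\label{par:LS}
Suppose that $w$ is trivial on $I_F$. For a root $\alpha$ of $S$, let $F_\alpha$ and $F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. No element of $I_F$ sends $\alpha$ to $-\alpha$, so $F_\alpha/F_{\pm\alpha}$ is unramified. The \emph{unramified $\chi$-data} consist of the characters $\chi_\alpha$ of $F_\alpha^\times$ which are unramified of order $[F_\alpha:F_{\pm\alpha}]\le 2$. From them, \cite[(2.5)--(2.6)]{LS87} constructs an embedding $\wh S(\mathbb C)\rtimes W_F\to\wh G(\mathbb C)\rtimes W_F$,
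\begin{equation}\label{eq:LS}
\Lj(s\rtimes\gamma)=s\,\xi(\gamma),\qquad \xi(\gamma)=r(\gamma)\,n(w_\gamma)\rtimes\gamma.
\end{equation}
Here $n(\cdot)$ is the Tits section defined by the pinning. The element $r(\gamma)$ lies in $X\otimes\{\pm1\}$, because the $\chi_\alpha$ take values in $\{\pm1\}$.

Thus $\xi$ is defined over $\bZ$ and has finite image in $\LG(\bZ)$. It therefore extends to $\Gal_F$ and can be reduced modulo $p$. Formula \eqref{eq:LS} over $\bFp$, taken up to $\wh G$-conjugacy, is the \emph{mod $p$ Langlands--Shelstad embedding}. In writing $\Lj$ we use the forms $\wh S\rtimes\Gal_F$ and $\wh G\rtimes\Gal_F$ of the $L$-groups, which does not change the set of $L$-parameters.

\subsection{The factorization}

\stmt{Theorem}\label{thm:LS}
\emph{Let $\bar\rho$ be a semisimple $L$-parameter. There are a maximal $F$-torus $S\subset G$ whose type is trivial on $I_F$, and an $L$-parameter $\bar\rho_S$ of $S$, such that $\bar\rho$ is $\wh G$-conjugate to $\Lj\circ\bar\rho_S$. If $\bar\rho$ is elliptic, then $S$ is elliptic.}

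\begin{proof}
By Lemma \ref{lem:tame}, the image of $\bar\rho$ is generated by $\sigma=\bar\rho(\phi)$ and $\tau=\bar\rho(\theta)$, and $\sigma\tau\sigma^{-1}=\tau^{|\kappa_F|}$. The element $\tau$ generates $\bar\rho(I_F)$ and has order prime to $p$, so it is semisimple. By Theorem \ref{thm:diag}, we can conjugate $\bar\rho$ so that its image normalizes $\wh T$ and $\bar\rho(I_F)$ normalizes $\wh B$.

Now $\bar\rho(\gamma)=m_\gamma\rtimes\gamma$ with $m_\gamma\in N_{\wh G}(\wh T)$, and the classes $w_\gamma\in\Omega$ of the $m_\gamma$ form a cocycle which is trivial on $I_F$. Let $S$ be a torus of type $w$ (Fact \ref{fact:Kot}). Since $m_\gamma$ and $r(\gamma)n(w_\gamma)$ both represent $w_\gamma$, we have $\bar\rho(\gamma)\in\wh T\,\xi(\gamma)$. So $\bar\rho$ lands in the image of the embedding $\Lj$, and we put $\bar\rho_S=(\Lj)^{-1}\circ\bar\rho$.

Suppose that $S$ is not elliptic. Then $X^*(S/Z(G))$, which is the coroot lattice of $\wh T$, contains some $\lambda\neq0$ fixed by every $w_\gamma\circ\gamma$. This $\lambda$ is a noncentral cocharacter of $\wh G$ centralized by the image of $\bar\rho$. Hence that image normalizes the proper parabolic $P_{\wh G}(\lambda)$, and $\bar\rho$ is not elliptic by Lemma \ref{lem:par}.
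\end{proof}

This completes the proof of Theorem \ref{thm:1}.

\section{The Deligne--Lusztig correspondence}

Let $T_0\subset T$ be the maximal unramified subtorus, so that $\wh T_0=\wh T/(1-\theta)\wh T$. Put
\[
\cX=\Hom_{\mathrm{cts}}(I_F/P_F,\wh T_0)=\Hom_{\mathrm{cts}}\bigl(X_*(T_0)\otimes(I_F/P_F),\bFp^\times\bigr).
\]
The group $\Omega^\theta$ acts on $\cX$, and $\phi$ acts by ${}^\phi\!f(\gamma)=\phi(f(\phi^{-1}\gamma\phi))$. We identify both sides of Theorem \ref{thm:3} with $(\cX/\Omega^\theta)^\phi$.

\subsection{Tame inertial types}
A \emph{tame inertial type} is an $L$-homomorphism $I_F/P_F\to\LG(\bFp)$ which extends to an $L$-parameter of $\Gal_F$.

\stmt{Proposition}\label{prop:types}
\emph{Each tame inertial type is conjugate to one of the form $\gamma\mapsto z(\gamma)\rtimes\gamma$ with $z$ valued in $\wh T$. Projecting $z$ to $\wh T_0$ gives a bijection from conjugacy classes of tame inertial types to $(\cX/\Omega^\theta)^\phi$.}

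\begin{proof}
First consider all continuous $L$-homomorphisms $\eta:I_F/P_F\to\LG(\bFp)$. Evaluation at $\theta$ identifies them with the elements of $\wh G\rtimes\theta$ of order prime to $p$. These include all elements of $\wh T\rtimes\theta$, and each of them is conjugate into $\wh T\rtimes\theta$ by Fact \ref{fact:St}. Evaluation at $\theta$ also identifies $\cX$ with $\wh T_0$, the set of $\wh T$-conjugacy classes in $\wh T\rtimes\theta$.

For $w\in\Omega^\theta$, the Tits lift $n(w)$ is fixed by $\theta$. So $x,x'\in\wh T\rtimes\theta$ are $\wh G$-conjugate if their classes in $\wh T_0$ are $\Omega^\theta$-conjugate. Conversely, let $hxh^{-1}=x'$ with $h\in\wh G$. The torus $A=(\wh T^\theta)^\circ$ contains the image of $\delta_{\wh B}$, so its centralizer is $\wh T$. It is therefore a maximal torus of both $Z_{\wh G}(x)^\circ$ and $Z_{\wh G}(x')^\circ$, and we can choose $h$ to normalize $A$, hence $\wh T$. The equation $hxh^{-1}=x'$ then shows that $h\in\wh T\,n(w)$ with $w\in\Omega^\theta$. Thus the classes of the $\eta$ are in bijection with $\cX/\Omega^\theta$.

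This bijection is $\phi$-equivariant, where ${}^\phi\eta(\gamma)=(1\rtimes\phi)\eta(\phi^{-1}\gamma\phi)(1\rtimes\phi)^{-1}$. Now $\phi\mapsto h\rtimes\phi$ extends $\eta$ to $W_F$ exactly when $\eta=h\,({}^\phi\eta)\,h^{-1}$. Any such extension has finite image, since $\LG(\bFp)$ is locally finite, and so extends to $\Gal_F$.
\end{proof}

\subsection{Inertial Deligne--Lusztig data}\label{sec:data}
Let $\mathcal G^\circ$ be the superspecial parahoric group scheme, and choose $(B,T)$ so that its vertex lies in the apartment of $T$. We use the following facts from Bruhat--Tits theory (\cite[Section 3.4]{Kal19}, \cite[Proposition 8.2.1]{KP23}). The torus $T_0$ extends to a torus $\mathcal T_0\subset\mathcal G^\circ$. Its reduction is a maximal torus $\uT\subset\uG$ with $X_*(\uT)=X_*(T_0)$ and with Weyl group $\Omega^\theta$. Every maximal $\kappa_F$-torus $\uS\subset\uG$ is the reduction of an $\cO_F$-torus $\mathcal S_0=g\mathcal T_0g^{-1}$, where $g\in\mathcal G^\circ(\cO_E)$ for some finite unramified $E/F$.

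An \emph{inertial Deligne--Lusztig datum} is such a torus $\uS$ together with a character $\uchi:\uS(\kappa_F)\to\bFp^\times$. Two data are \emph{geometrically conjugate} if their pairs $(\uS,\uchi\circ\Nm_{\kappa_E/\kappa_F})$ are $\uG(\kappa_E)$-conjugate for some $E$ (see \cite[5.4--5.5]{DL76} for the equivalent forms of this definition).

Take $E$ large enough to split $\uS$. The reciprocity map $I_F/P_F\to\kappa_E^\times$ and conjugation by $g$ give the first arrow in
\[
f_{\uchi}:\ X_*(T_0)\otimes(I_F/P_F)\longrightarrow\uS(\kappa_E)\xrightarrow{\ \Nm\ }\uS(\kappa_F)\xrightarrow{\ \uchi\ }\bFp^\times.
\]
The element $f_{\uchi}\in\cX$ is independent of $E$, and its $\Omega^\theta$-orbit is independent of $g$.

The centralizer of the generic fiber $S_0$ of $\mathcal S_0$ is the maximal $F$-torus $S=gTg^{-1}$, whose type is trivial on $I_F$. Since $\bFp^\times$ is divisible, the inflation of $\uchi$ to $\mathcal S_0(\cO_F)$ extends to a smooth character $\chi$ of $S(F)$. We call $(S,\chi)$ a \emph{lift} of $(\uS,\uchi)$.

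The local Langlands correspondence for tori (\cite{Yu09}, \cite{Bi20}) attaches to $\chi$ a parameter $\rho_\chi:\Gal_F\to\LS(\bFp)$. This correspondence is functorial in the torus, matches restriction to $\Gal_E$ with composition with $\Nm_{E/F}$, and is given by the reciprocity map for split tori.

\stmt{Theorem}\label{thm:DL}
\emph{The class of $(\Lj\circ\rho_\chi)|_{I_F}$ depends only on the geometric conjugacy class of $(\uS,\uchi)$. The resulting map to conjugacy classes of tame inertial types is bijective.}

\begin{proof}
By construction, two data are geometrically conjugate exactly when they give the same element of $\cX/\Omega^\theta$. On $X_*(\uS)\cong X_*(T_0)$, Frobenius acts as $w\phi$ for some $w\in\Omega^\theta$. By Lang's theorem, every $w$ occurs, and the norm identifies $\uS(\kappa_F)$ with the Frobenius coinvariants of $\uS(\kappa_E)$. So the $f_{\uchi}$ for a given $\uS$ are exactly the elements of $\cX$ fixed by $w\phi$. Geometric conjugacy classes are thus in bijection with $(\cX/\Omega^\theta)^\phi$, as in \cite[Proposition 5.7]{DL76}. It remains to show that Proposition \ref{prop:types} sends $(\Lj\circ\rho_\chi)|_{I_F}$ to the orbit of $f_{\uchi}$.

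We first check that $r$ in \eqref{eq:LS} can be taken trivial on $I_F$. The construction in \cite[(2.5)]{LS87} chooses a root $\alpha$ in each orbit of $W_F\times\{\pm1\}$, and representatives $y_i$ of $W_{F_{\pm\alpha}}\backslash W_F$. These choices affect $\Lj$ only by $\wh T$-conjugation. Write $y_i\gamma=u_iy_{i'}$ with $u_i\in W_{F_{\pm\alpha}}$. When all $u_i$ lie in $W_{F_\alpha}$, the element $r(\gamma)$ is the product of the terms $y_i^{-1}\alpha\otimes\chi_\alpha(u_i)$ and a sign factor. The sign factor is trivial if $\gamma$ preserves both the set of positive roots and the set of the $y_i^{-1}\alpha$. Choose the $y_i$ in each double coset $W_{F_{\pm\alpha}}yI_F$ to be congruent modulo $I_F$. For $\gamma\in I_F$ we then have $u_i\in I_F\cap W_{F_{\pm\alpha}}=I_{F_\alpha}$. So $\gamma$ preserves both sets, $\chi_\alpha(u_i)=1$, and $r(\gamma)=1$.

Write $\rho_\chi(\gamma)=z(\gamma)\rtimes\gamma$. We have shown that $\Lj\circ\rho_\chi$ is given on $I_F$ by the same formula. It is tame, because $\wh T(\bFp)$ has no $p$-torsion. By functoriality and base change, the projection of $z|_{I_F}$ to $\wh T_0$ is the restriction to inertia of the parameter of the character $\chi\circ\Nm_{E/F}$ of the split torus $S_0(E)$. On $\mathcal S_0(\cO_E)$, this character is the inflation of $\uchi\circ\Nm_{\kappa_E/\kappa_F}$. The projection is therefore $f_{\uchi}$.
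\end{proof}

\end{document}
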